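# From Blowout to Bubbling and Beyond: Locating Topological Decoherence in Coupled Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the decoherence transition of a drive-response pair of chaotic interval maps, the coupling at which the topological entropy of the pair first exceeds that of the driver. For a broad class of identical maps, including every chaotic quadratic map, we prove that it strictly precedes blowout, and even precedes the loss of transverse stability of the measure of maximal entropy. We prove that this measure changes discontinuously at the transition. We also show that bubbling is not a prerequisite: for an interval of quadratic maps, and for all nearby asymmetric pairs, coherence is lost while every synchronized orbit on the attractor is still transversely stable.

---

Two weakly coupled chaotic systems can perform many more distinct motions than either one alone. Topological entropy counts these motions, and so it can tell us when a driven pair has become more complex than its driver. Barreto, So, Gluckman, and Schiff [1] named this event the *decoherence transition*. They attributed it to an *emergent set* of orbits, shed by the synchronized state as its periodic orbits lose transverse stability. For identical maps they found numerically that it typically lies between the bubbling and blowout bifurcations. In this Letter we determine which parts of this picture hold in general.

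We obtain three results. First, decoherence strictly precedes blowout, and we give a sharper bound in terms of the driver's measure of maximal entropy. Second, the transition is discontinuous: the orbits that carry the entropy do not drift gradually away from synchrony. Third, decoherence can precede bubbling, within the quadratic family used in Ref. [1]. Transverse bifurcations of the synchronized attractor therefore cannot be the only source of the emergent set.

Earlier work describes desynchronization mainly through transverse Lyapunov exponents. Bubbling [2] begins when the first orbit in the synchronized attractor becomes transversely unstable, and this orbit usually has low period [3]. Blowout [4] occurs when the natural measure does so. Rigorous entropy bounds are known for coupled piecewise expanding maps [5]. For the system considered here, invariant measures have been studied in the limits of weak and strong coupling [6]. The use of random walks to treat a vanishing transverse exponent comes from the theory of on-off intermittency [7]. It is also known, for skew products whose fibers move by a group action, that the entropy can be maximized over an atypical measure of the driver [8]. To our knowledge, none of these works locates the decoherence transition of smooth folding maps.

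We use the system of Ref. [1],

$$F_c(x,y)=\big(f(x),\;cf(x)+(1-c)g(y)\big),\qquad 0\le c\le1, \tag{1}$$

and take $g=f$ until further notice. We assume that $f$ is $C^\infty$ and maps a compact interval $I$ into itself. It has finitely many critical points in $I$, none flat, and negative Schwarzian derivative elsewhere in $I$. We also assume that $f$ has a *chaotic attractor* $X\subset I$. By this we mean a union of compact intervals $X_0,\dots,X_{k-1}$ with disjoint interiors, permuted cyclically, such that every subinterval of $X_0$ is mapped onto $X_0$ by some iterate of $f^k$.

Let $h_f$ be the topological entropy of $f$ on $X$, and $h_{xy}$ that of $F_c$ on $X\times I$. The system is *decoherent* if $h_{xy}>h_f$, and $c_d$ is the supremum of the decoherent couplings. Put $b=1-c$ and $\lambda=e^{h_f}>1$. The displacement $d=y-x$ evolves by

$$G_x(d)=b\,[f(x+d)-f(x)].$$

We write $G_x^n$ for the composition of $n$ such maps along the orbit $x_j=f^j(x)$.

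Two classical facts about the driver will be used [9]. There is a nonatomic measure $m$ on $X$, positive on intervals, with $m(X_0)=1$ and $m(fA)=\lambda m(A)$ whenever $f$ is injective on $A$. There is also a unique measure of maximal entropy $\mu_*$, and it is the only invariant probability that is absolutely continuous with respect to $m$.

A synchronized orbit or measure with Lyapunov exponent $\chi$ loses transverse stability at $c=1-e^{-\chi}$. The supremum of $\chi$ over periodic orbits in $X$ gives the bubbling value $c_{bu}$. The natural measure, when there is an absolutely continuous one, gives the blowout value $c_{bo}$. We add a third value,

$$c_*=1-e^{-\chi_*},\qquad \chi_*=\int\ln|f'|\,d\mu_* .$$

Ruelle's inequality gives $\chi_*\ge h_f$. The exponent of the natural measure, if positive, equals its entropy and so is at most $h_f$ [10]. Hence $c_*\ge1-e^{-h_f}\ge c_{bo}$.

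We call $f$ *nondegenerate* if infinitely many periodic orbits in $X$ have exponent different from $\chi_*$. We call $F_c$ *robustly decoherent* if there are a number $s>h_f$ and a compact set $R$ in the interior of $X_0\times X_0$ with the following property. Any continuous skew product that is uniformly close enough to $F_c$, on a compact forward-invariant set containing $R$, has entropy at least $s$ on that set.

**Theorem 1.** *The map $F_c$ is robustly decoherent for every $c<c_*$. If $f$ is nondegenerate, or is a quadratic map $a-x^2$, the same holds at $c=c_*$, and therefore*

$$c_d>c_*\ge 1-e^{-h_f}\ge c_{bo}. \tag{2}$$

The idea is that for $c\le c_*$ a short segment transverse to the diagonal almost surely grows to a fixed size, with probability measured by $m$. A segment of that size is eventually folded back across the diagonal twice. Thus almost every itinerary of the driver supports at least two itineraries of the response.

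To make this precise, define a *branch onto* an interval $J$ to be a compact interval $K$, together with a time $n$, such that $f^n(K)=J$ and $Df^n\ne0$ on $K$. Then $m(K)=\lambda^{-n}m(J)$. The following lemma is a version of a standard inducing construction [11].

**Lemma 1.** *There is a finite set $\mathcal E$ with the following property. Let $J'\subset X_0\setminus\mathcal E$ and $J\subset\operatorname{int}J'$ be compact intervals. Then every interval $U\subset X_0$ is, up to an $m$-null set, a union of nonoverlapping branches $(K_i,n_i)$ onto $J$. Each extends inside $U$ to a branch onto $J'$, and $\sum_i e^{\epsilon n_i}m(K_i)<\infty$ for some $\epsilon>0$.*

*Proof.* Choose a multiple $q$ of $k$ with $\lambda^q\ge4$. Choose $\zeta>0$ so that an interval of measure less than $\zeta$ contains at most one critical point of $f^q$. Choose a multiple $N$ of $k$ so that $f^N$ maps every open subinterval of $X_0$ of measure at least $\zeta$ onto $X_0$. Let $\mathcal E$ consist of the endpoints of $X_0$ and the critical values of $f^N|_{X_0}$.

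We cut $U$ in rounds, starting at time $0$. A piece is an open interval $V$ with a time $t$ such that $Df^t\neq0$ on $V$. Put $v=m(f^tV)\le1$. If $v<\zeta$, advance the time by $q$ and cut $V$ into at most two pieces. Otherwise $f^tV$ contains a branch onto $J'$ with time $N$. In that case remove the corresponding branch onto $J$, advance the time by $N$, and cut the rest at critical points. This gives at most $B$ pieces, with $B$ fixed.

Give each piece the weight $\lambda^{-t}(v+w)$, where $w=\lambda^{-N}m(J)/B$. In units of $\lambda^{-t}$, its descendants have total weight at most $v+w/2$ in the first case and at most $v$ in the second. So the total weight falls by a fixed factor in each round. The weight bounds the measure remaining, and a round lasts at most $\max(q,N)$ steps. ∎

From now on $J$ is such an interval, and probability means $P=m/m(J)$ on $J$. Branches inside $J$ can be composed, and their probabilities multiply. We say that *escape* holds if there are $\delta,p>0$ with the following property. For every small $r>0$ there are nonoverlapping branches $(K,n)$ in $J$ onto $J$, of total probability at least $p$, each with a sign $\sigma$ such that

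$$G^n_x([-r,r])\supset\sigma[0,\delta]\quad\text{for all }x\in K. \tag{3}$$

**Lemma 2.** *If $c<1$ and escape holds, then $F_c$ is robustly decoherent.*

*Proof.* We first construct a fold. Fix a sign $\sigma$ and a small $\delta>0$. Some interior point $x^*$ of $J$ lands on a turning point of $f$; let $t$ be the first time it does so. Then $f^t$ and $G^t_{x^*}$ are local homeomorphisms at $x^*$ and $0$ respectively. For all $x$ near $x^*$, the image $G_x^t(\sigma(0,\delta))$ therefore contains a fixed interval $\sigma'(0,\delta')$.

Choose $x$ so that $x_t$ lies just on the $-\sigma'$ side of the turning point. Then $G_x^{t+1}$ takes both signs on a compact interval $H\subset\sigma(0,\delta)$, and this persists for nearby $x$. By Lemma 1, these nearby points include a branch $(K,n)$ with $n>t$. Since $Df^n\ne0$ on $K$, the sets $G^n_x(H)$, $x\in K$, contain a common interval $[-\eta_1,\eta_1]$.

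Repeat the construction with $(0,\eta_1)$ in place of $\sigma(0,\delta)$, obtaining an interval $H'\subset(0,\eta_1)$. Along the second branch, a small interval about $0$ disjoint from $H'$ also covers a neighborhood of $0$. Composing the two branches gives a branch $K_\sigma$ and a number $\eta>0$ such that, over each point of $K_\sigma$, two disjoint compact subintervals of $\sigma[0,\delta]$ each cover $[-2\eta,2\eta]$. We take one $\eta$ for both signs, small enough that $R=\{x\in J,\ |d|\le\eta\}$ lies in the interior of $X_0\times X_0$.

Call a branch *good* if, over each of its points, two disjoint compact subintervals of $[-\eta,\eta]$ each cover $[-2\eta,2\eta]$. Along any branch $K\subset J$, the images of $[-\eta,\eta]$ contain a common interval $[-r,r]$. Following $K$ by a branch from (3), and then by $K_\sigma$, produces a good branch. Hence good branches fill a fraction at least $p\min_\sigma P(K_\sigma)$ of every branch.

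By Lemma 1, almost every point lies in arbitrarily short branches. The Lebesgue density theorem, applied in the coordinate given by $m$, shows that almost every point lies in arbitrarily short good branches. Vitali's covering theorem then gives finitely many disjoint good branches $(K_i,n_i)$ in the interior of $J$, with total probability $\sum_i\lambda^{-n_i}>1/2$. The root $s$ of

$$\sum_i 2e^{-sn_i}=1$$

therefore exceeds $h_f$.

Enlarge the $K_i$ slightly, keeping them disjoint and inside $J$, so that their images contain $J$ in their interiors. By compactness, the two subintervals over each point can be chosen a uniform distance apart, and they still cover $[-3\eta/2,3\eta/2]$. After a small uniform perturbation, each $K_i$ still covers $J$ and each subinterval still covers $[-\eta,\eta]$.

Every finite sequence of choices of a branch and a subinterval is then followed by some orbit. Use the same $x$ for sequences with the same branches. Orbits of different sequences are then uniformly separated, in $x$ or in $d$. At least $e^{sn}$ sequences first reach total time $n$ at their last step, so the entropy is at least $s$. ∎

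The intermediate value theorem also gives a periodic orbit for each closed sequence. Thus the periodic orbit count used in Ref. [1] has upper growth rate at least $s$ as well.

It remains to establish escape. The delicate case is $c=c_*$, where the logarithm of the displacement has no drift.

**Lemma 3.** *Escape holds, for a suitable $J$, if $c<c_*$, or if $c=c_*$ and $f$ is nondegenerate.*

*Proof.* Partition $J$ by Lemma 1, and let $T:J\to J$ equal $f^{n_i}$ on $K_i$. Under $P$, the successive branches visited by $T$ are independent and identically distributed. Their times $n_{(1)},n_{(2)},\dots$ have exponential tails. Every composition of branches extends onto $J'$. By the Koebe principle [12], the logarithm of the modulus of its derivative varies by at most a constant $D=D(J,J')$.

Put $\xi=\ln|b^{n_i}Df^{n_i}|$ on $K_i$. Spreading $P$ along the orbits of $f$ gives a finite invariant measure that is absolutely continuous with respect to $m$, hence a multiple of $\mu_*$. Therefore

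$$E\xi=E(n_{(1)})\,(\ln b+\chi_*)\ge0 .$$

When $c=c_*$ we choose the partition as follows. Take a periodic point in $X_0\setminus\mathcal E$ with exponent different from $\chi_*$. It is repelling, since otherwise it would attract an interval [12]. Take $J$ and $J'$ to be small intervals about it. A high iterate of its inverse branch gives a branch $K_0\subset J$ on which $|\xi|\ge2D+1$. Include $K_0$ in the partition, and apply Lemma 1 to the two components of $J\setminus K_0$.

Let $S_l=\sum_{i<l}\xi\circ T^i$. Let $M_l$ be its conditional expectation given the first $l$ branches, so that $|S_l-M_l|\le D$. The increment $\Delta_l=M_{l+1}-M_l$ has conditional mean $E\xi$, and it differs from $\xi\circ T^l$ by at most $2D$.

On $K_i$ we have $|Df^{n_i}|\ge e^{-D}$. Since $|f'|$ is bounded above, no factor of this derivative is smaller than exponentially small in $n_i$. So there is a constant $C$ such that $|\Delta_l|\le Cn_{(l+1)}$ and

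$$\sum_j\frac{|b^jDf^j(x)|}{|f'(x_j)|}\le e^{M_l+Cn_{(l+1)}}, \tag{4}$$

where $j$ runs over the times spent on the $(l+1)$st branch.

Fix $\epsilon\in(0,1]$ with $Ee^{\epsilon Cn_{(1)}}<\infty$. The conditional mean of $e^{\epsilon\Delta_l}$ exceeds $1$ by a uniform amount. For $c<c_*$ this follows from $E\xi>0$. For $c=c_*$ it follows from strict convexity, because $|\Delta_l|\ge1$ with conditional probability at least $P(K_0)$. By the tail bound, there are $A,\gamma>0$ such that $\min(e^{\epsilon\Delta_l},e^{A})$ has conditional mean at least $1+\gamma$.

Given $L>0$, let $\tau$ be the first $l$ with $M_l\ge L$, and put $Y_l=\min(e^{\epsilon(M_l-L)},e^A)$. For $l<\tau$, the conditional mean of $Y_{l+1}$ is at least $(1+\gamma)Y_l$. Summing gives

$$E\sum_{l<\tau}e^{\epsilon(M_l-L)}\le e^A/\gamma . \tag{5}$$

Thus $S_l\to-\infty$ almost surely on the event $\tau=\infty$. Ergodic sums with nonnegative mean do this with probability zero [13], so $\tau$ is almost surely finite.

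By (5) and independence, $\sum_{l<\tau}e^{\epsilon(M_l-L+Cn_{(l+1)})}$ has mean bounded independently of $L$. Apply Markov's inequality and use $\epsilon\le1$. We find a constant $C_1$, independent of $L$, such that with probability at least $1/2$,

$$\sum_{l<\tau}e^{M_l-L+Cn_{(l+1)}}\le C_1 . \tag{6}$$

This event is a union of nonoverlapping branches, namely compositions of the first $\tau$ branches.

On such a branch, of total time $n$, start from $d_0=2\delta e^{D-L}$. Taylor's theorem gives

$$d_{j+1}=bf'(x_j)d_j(1+e_j),\qquad |e_j|\le\frac{\|f''\|\,|d_j|}{2|f'(x_j)|}.$$

Fix $\delta$ so small that $2\delta e^D\|f''\|C_1\le1/2$. By (4), (6), and induction on $j$, we have $\sum_j|e_j|\le1/2$, and $d_j$ stays within a factor $2$ of $b^jDf^j(x)d_0$. Hence $|d_n|\ge\delta$, with a sign that is constant on the branch. Taking $L$ large makes $d_0<r$, which proves (3). ∎

Every quadratic map with $a<2$ and a chaotic attractor is nondegenerate. Suppose otherwise, and choose $J$ to avoid the finitely many exceptional periodic orbits. Two short disjoint branches in $J$, composed in both orders, define an expanding Cantor repeller for an iterate $f^n$. All its periodic orbits have the same exponent. By Livšic's theorem, $\ln|Df^n|$ is cohomologous to a constant on it. Ji and Xie [14] proved that a rational map having an infinite conformal expanding repeller with this property is of power, Chebyshev, or Lattès type. This forces $a=0$ or $a=2$.

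The Chebyshev map $a=2$ is truly degenerate. Here $c_*=c_{bo}=1/2$, and at this coupling the linearized displacement has neither drift nor diffusion. Escape must come from the nonlinear terms.

**Lemma 4.** *Escape holds for $f(x)=2-x^2$, $c=1/2$, and $J=[-\sqrt2,\sqrt2]$.*

*Proof.* Here $\mathcal E=\{\pm2\}$. Set $x=-2\cos\theta$ and $d=4z\sin\theta$. Then $m$ is uniform in $\theta\in(0,\pi)$, and Eq. (1) becomes

$$\theta\to2\theta,\qquad z\to z(1-z\tan\theta).$$

The pairs $(\theta,z)$, $(-\theta,-z)$, and $(\theta+2\pi,z)$ describe the same point. We use this to return $\theta$ to $(0,\pi)$ when needed. In this proof, probabilities refer to uniform $\theta$ on $(0,\pi)$.

*One step.* Put $u=z\tan\theta$. The image of the segment from $0$ to $z$ contains $zv(1-vu)$ for every $v\in[0,1]$. For a large constant $\Gamma$, define

$$\ell(u)=\ln\min\Big\{\Gamma,\ \max_{0\le v\le1}|v(1-vu)|\Big\}.$$

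The inner maximum equals $|1-u|$, except on $1/2<u<(1+\sqrt2)/2$. There the segment folds, and the maximum has the larger value $1/(4u)$. So the maximum always exceeds $1/5$. The function $\ell$ is Lipschitz, is constant for large $|u|$, and equals $-u+O(u^2)$ near $0$.

Since $\int_0^\infty u^{-2}\ln|1-u^2|\,du=0$, the gain from folding allows us to fix $\Gamma$ so that

$$\kappa=\frac1\pi\int_0^\infty\frac{\ell(u)+\ell(-u)}{u^2}\,du>0 .$$

The variable $\tan\theta$ has the Cauchy distribution, so dominated convergence gives

$$E\,\ell(z\tan\theta)=(\kappa+o(1))\,|z|\qquad(z\to0). \tag{7}$$

*Correlations.* Let $\rho=|z_0|$ be small, and put $\epsilon=\rho^{1/5}$ and $N=\lfloor\rho^{-5/6}\rfloor$. Define

$$t_j=\tan2^j\theta,\qquad\phi_j=\min(1,\rho|t_j|),\qquad\Phi_j=\sum_{i<j}\phi_i,\qquad\Pi=\sum_{i<j<N}\phi_i\phi_j .$$

Then $E\phi_0=O(\rho|\ln\rho|)$. Also $\Phi_N^2\le\Phi_N+2\Pi$, so $\Phi_N\le1+2\Pi$.

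Let $j\ge1$. If $|t_j|\le1$, then $\phi_j\le\rho$. Given a value of $t_j$ with $|t_j|>1$, the angle $\theta$ is uniform on $2^j$ points, one in the middle half of each dyadic interval of length $\pi2^{-j}$. Since $\phi_0$ is monotone on each such interval, its conditional mean is at most $4E\phi_0$. Thus $E\phi_0\phi_j=O(\rho^2\ln^2\rho)$. By stationarity,

$$E\Pi=O(\rho^{1/3}\ln^2\rho)=O(\epsilon). \tag{8}$$

*A block of $N$ steps.* Let $Q$ be a dyadic interval of length $\pi2^{-N}$. Let $Q'$ be the part of it on which $2^N\theta$ is at distance at least $\epsilon$ from $\pi\mathbb Z$. Let $s_j$ be the distance from $2^j\theta$ to $\pi/2+\pi\mathbb Z$. On $Q'$ we have $s_j\ge\epsilon2^{j-N}$ for $j<N$.

Call $Q$ *regular* if $s_j\ge\epsilon^2(4/5)^{N-j}$ on $Q'$ for all $j<N$. If this fails for some $j$, then $2^{j-N}\le\epsilon(4/5)^{N-j}$, and so $s_j\le5\epsilon(4/5)^{N-j}$ on all of $Q$. The irregular intervals therefore have total probability $O(\epsilon)$. For regular $Q$, let $\omega_j$ be the oscillation of $\rho t_j$ on $Q'$. The mean value theorem gives

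$$\sum_j\omega_j\le C\rho\,\epsilon^{-4}\sum_{i\ge1}(25/32)^i=O(\epsilon).$$

For regular $Q$ we now define numbers $z_1,\dots,z_N$ such that, for every $\theta\in Q'$, the segment from $0$ to $z_j$ covers the segment from $0$ to $z_{j+1}$. Take the maximizing $v$ at one point of $Q'$, and use it throughout $Q'$. Shorten the resulting segment by $O(\omega_j|z_j|)$ to allow for the oscillation. Shorten it further, if necessary, so that $|z_{j+1}|\le\Gamma|z_j|$ and $|z_{j+1}|\le2\Gamma\rho$.

On $Q'$, the increments $\Lambda_j=\ln|z_{j+1}/z_j|$ satisfy $|\Lambda_j|\le C(\phi_j+\omega_j)$. When $|z_j|\le2\rho$, they also satisfy $|\Lambda_j-\ell(z_jt_j)|\le C\omega_j$. The sign of $z_j$ can change at step $j$ only if $\phi_j\ge1/(4\Gamma)$.

So if $\Phi_j$ is below a small fixed constant, then $z_j/z_0=1+O(\Phi_j+\epsilon)$ lies in $[1/2,2]$. Using $|u\ell'(u)|\le C\min(1,|u|)$, we get

$$|\Lambda_j-\ell(z_0t_j)|\le C\omega_j+C(\Phi_j+\epsilon)\phi_j .$$

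If $\Phi_j$ is above that constant, the same bound follows from the separate bounds on the two terms. Summing over $j$, we find on $Q'$

$$\Lambda:=\ln|z_N/z_0|=\sum_{j<N}\ell(z_0t_j)+O(\epsilon+\Pi). \tag{9}$$

The sum in (9) is $O(1+\Pi)$ for every $\theta$. Hence there is a constant $A$ such that $|\Lambda|>A$ forces $\Pi\ge1$ throughout $Q'$.

We *discard* $Q$ if it is irregular or if $|\Lambda|>A$. If a previous block was run with margin $\epsilon'\le e^{A/5}\epsilon$, we also discard $Q$ unless $Q\subset[\epsilon',\pi-\epsilon']$. This last rule ensures that the previous block's covering is valid on $Q$. Put $\Lambda=0$ on discarded intervals. By (7)–(9), for all small $\rho$,

$$\Pr(\text{discard})\le C\rho^{1/5},\qquad E\Lambda=(\kappa+o(1))N\rho+O(\epsilon)\ge\tfrac{\kappa}{2}\rho^{1/6}. \tag{10}$$

*Iteration.* Fix a small $\delta$, and start from any $\rho_0<\min(\delta,r/4)$. Run successive blocks, with sizes $\rho_0,\rho_1,\dots$, until a discard occurs or $\rho_l\ge\delta$. Given the earlier blocks, the angle at the start of each block is uniform. From (10) and $e^u\ge1+u$, the conditional mean of $\rho_{l+1}^{1/30}-\rho_l^{1/30}$ is at least $(\kappa/60)\rho_l^{1/5}$. Since $\rho_l\le e^A\delta$, summing over the blocks that are run gives

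$$E\sum_l\rho_l^{1/5}\le C\delta^{1/30}. \tag{11}$$

The stopped process $\ln\rho_l$ is a submartingale bounded above. It converges to a finite limit, so $\inf_l\rho_l>0$ almost surely. With (11), this shows that the process stops almost surely. By (10) and (11), it stops by a discard with probability $O(\delta^{1/30})$, which is below $1/4$ for small $\delta$.

The interval $J$ corresponds to $[\pi/4,3\pi/4]$, so the successful dyadic intervals fill at least half of $J$. Restrict each of them to the half whose final image is $J$. These halves are branches, and on them the final segment has length $4|z|\sin\theta\ge\delta$ and a fixed sign. This proves (3) with $p=1/4$. ∎

Lemmas 2–4 prove Theorem 1. Some smoothness is needed for the strict inequality. For a tent map of slope $\lambda$, the response is nonexpanding for all $c\ge c_*=1-1/\lambda$, and so $c_d\le c_*$.

We next consider how the transition takes place. At a coherent coupling, the copy of $\mu_*$ on the diagonal is a measure of maximal entropy for the pair, and its mean synchronization error $\int|x-y|$ is zero. One might expect the error of the maximizing measure to grow continuously from zero past $c_d$. It does not. For an invariant measure $\nu$ of $F_c$, write $\chi_y(\nu)=\int\ln|bf'(y)|\,d\nu$.

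**Theorem 2.** *Let $f$ be nondegenerate or quadratic. There is $\eta_0>0$ such that, at every decoherent coupling, every measure of maximal entropy $\nu$ satisfies*

$$\int|x-y|\,d\nu\ge\eta_0 .$$

*At $c=c_d$, the synchronized measure $\mu_*$ has negative transverse exponent. It coexists with an ergodic measure off the diagonal that has entropy at least $h_f$ and $\chi_y\ge0$.*

*Proof.* We use two known results. First, the entropy $h(\nu)$ is upper semicontinuous in $\nu$ for a $C^\infty$ map [15]. Treating $c$ as a third, constant coordinate makes it upper semicontinuous in $(c,\nu)$. In particular, measures of maximal entropy exist. Second, the Abramov–Rokhlin formula and the fiberwise Ruelle inequality [16] give $h(\nu)\le h_f+\max(0,\chi_y(\nu))$ for ergodic $\nu$.

Let $c_l\to c$ be decoherent couplings, with measures of maximal entropy $\nu_l\to\nu$. Almost every ergodic component of $\nu_l$ has entropy above $h_f$, so $\chi_y(\nu_l)>0$. The integrand defining $\chi_y$ is upper semicontinuous. Hence

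$$h(\nu)\ge\limsup_l h_{xy}(c_l)\ge h_f,\qquad\chi_y(\nu)\ge0. \tag{12}$$

Suppose that $\nu$ is carried by the diagonal. Then $h(\nu)\le h_f$, so (12) forces $\nu=\mu_*$ and $h_{xy}(c_l)\to h_f$. The second inequality in (12) now says that $c\le c_*$. By Theorem 1, $h_{xy}(c_l)\ge s>h_f$ for large $l$, a contradiction. The first assertion follows by compactness.

The transverse exponent of $\mu_*$ at $c_d$ is negative by (2). If $c_d$ is decoherent, any ergodic measure of maximal entropy has the remaining properties. Otherwise take $c_l\to c_d$ in (12). Then $\nu$ has maximal entropy $h_f$, and so do almost all its ergodic components. Some of these have $\chi_y\ge0$. They differ from $\mu_*$, so they give the diagonal measure zero. ∎

We now apply these results to the quadratic maps $f(x)=a-x^2$. For $1<a\le2$ the fixed points are $\alpha=(\sqrt{1+4a}-1)/2$ and $-\beta$, where $\beta=\alpha+1$. We take $X$ to be the invariant interval $[a-a^2,a]$, whether or not the dynamics on it is transitive. It is a chaotic attractor with an absolutely continuous natural measure for a set of parameters of positive measure accumulating at $a=2$ [17]. We take $I=[-2,2]$ when $a=2$, and otherwise $I=[-\beta',\beta']$ with $a<\beta'<\beta$.

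**Theorem 3.** *For $1<a<2$, bubbling occurs at $c_{bu}=1-1/(2\alpha)<1/2$. At $a=2$ the transitions have the order proposed in Ref. [1]:*

$$c_{bo}=\tfrac12<c_d<\tfrac34=c_{bu}.$$

*But there is $a_0<2$ such that for every $a\in(a_0,2)$,*

$$c_d>\tfrac12>c_{bu}.$$

*For each such $a$, and every $g$ sufficiently $C^1$-close to $f$, system (1) is also decoherent at $c=1/2$, before any bubbling has occurred.*

*Proof.* Let $a<2$, so that $\alpha<1$ and $X\subset(-\beta,\beta)$. Bernoulli's inequality gives

$$x_j^2=a-x_{j+1}=\alpha^2+(\beta-x_{j+1}-1)\le\alpha^2(\beta-x_{j+1})^{1/\alpha^2}.$$

Also $\beta-x_j=(\beta+x_{j+1})/(\beta+x_j)$. The product over $j$ telescopes, and we obtain

$$|Df^n(x)|\le C_a(2\alpha)^n\qquad(x\in X). \tag{13}$$

The fixed point $\alpha\in X$ attains this rate, which proves the formula for $c_{bu}$.

At $a=2$ we have $|f'|\le4$, with equality at the fixed point $-2$, which now belongs to $X$. Hence $c_{bu}=3/4$. Theorem 1 gives $c_d>1/2$. If $c_d\ge3/4$, the off-diagonal measure of Theorem 2 can have $\chi_y\ge0$ only if $c_d=3/4$ and $|y|=2$ almost everywhere. The next value of $y$ is a proper convex combination of $f(x)$ and $-2$, and it too must have modulus $2$. So the measure is concentrated at $(-2,-2)$, which lies on the diagonal. This is a contradiction.

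By Lemmas 2 and 4, the system with $a=2$ and $c=1/2$ is robustly decoherent, with some $s>\ln2$. For $a$ near $2$, the set $R$ lies in $X\times X$. Thus $h_{xy}\ge s>\ln2\ge h_f$ whenever $a$ is near $2$, $c$ is near $1/2$, and $g$ is near $f$.

Finally, fix such an $a<2$. By (13), there is $n$ such that for all $c\in[1/2,1]$, the map $F_c^n$ contracts the fibers of a strip about the diagonal over $X$ by a factor of at most $1/2$. For $g$ sufficiently $C^1$-close to $f$, the strip is still mapped into itself with contraction. Each periodic orbit that lies on the diagonal over $X$ at $c=1$ therefore continues, inside the strip, as a transversely attracting orbit down to $c=1/2$. So bubbling, in the extended sense of Ref. [1], has not occurred. ∎

At $a=1.7$ the formula gives $c_{bu}=0.4422\ldots$, in agreement with the value $0.442$ reported in Ref. [1].

The early transition of Theorem 3 cannot be seen in synchronized data. The estimate used in Ref. [1] compares the mean growth rate $h_2$ of areas with the mean growth rate $h_1$ of lengths along observed trajectories. On the diagonal, (13) gives $h_2\le h_1+\ln(2\alpha b)<h_1$ for all $c>c_{bu}$. The estimate then indicates coherence, although the orbits off the diagonal already outnumber those on it exponentially.

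Several questions remain open. Our proofs concern one-dimensional maps, and they treat unequal maps only when the asymmetry is small. They give no explicit value for $a_0$ or for the gap $c_d-c_*$. They do not decide the order of $c_d$ and $c_{bu}$ at $a=1.7$. They exclude a return to coherence below $c_*$, but not between $c_*$ and $c_d$.

In conclusion, one half of the ordering observed in Ref. [1] is a theorem, and holds in the stronger form $c_d>c_*\ge c_{bo}$. The other half fails on an interval of quadratic maps. For nondegenerate or quadratic drivers, topological decoherence is a discontinuous transition, in which a set off the diagonal overtakes a synchronized state whose measure of maximal entropy is still transversely stable.

---

[1] E. Barreto, P. So, B. J. Gluckman, and S. J. Schiff, Phys. Rev. Lett. **84**, 1689 (2000); arXiv:chao-dyn/9912010.

[2] P. Ashwin, J. Buescu, and I. Stewart, Phys. Lett. A **193**, 126 (1994); Nonlinearity **9**, 703 (1996).

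[3] B. R. Hunt and E. Ott, Phys. Rev. Lett. **76**, 2254 (1996).

[4] E. Ott and J. C. Sommerer, Phys. Lett. A **188**, 39 (1994).

[5] B. Fernandez and P. Guiraud, arXiv:nlin/0210019; R. Coutinho, B. Fernandez, and P. Guiraud, mp_arc 07-170.

[6] T. Caby, M. Gianfelice, B. Saussol, and S. Vaienti, Nonlinearity **36**, 3603 (2023); M. Gianfelice, arXiv:2405.07661.

[7] See M. Gharaei and A. J. Homburg, arXiv:1611.07248, and A. J. Homburg and V. Rabodonandrianandraina, arXiv:1803.02091, with the references there.

[8] B. Marcus and S. Newhouse, Lecture Notes in Math. **729**, 105 (1979); C. Dong and Q. Qiao, arXiv:2610.34209.

[9] W. Parry, Trans. Amer. Math. Soc. **122**, 368 (1966); F. Hofbauer, Israel J. Math. **34**, 213 (1979) and **38**, 107 (1981).

[10] D. Ruelle, Bol. Soc. Brasil. Mat. **9**, 83 (1978); F. Ledrappier, Ergodic Theory Dynam. Systems **1**, 77 (1981).

[11] Compare H. Bruin and M. Todd, Commun. Math. Phys. **283**, 579 (2008). The weight used in our proof is a standard device from growth lemmas for piecewise expanding maps.

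[12] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, Berlin, 1993), Chaps. II and IV.

[13] H. Kesten, Proc. Amer. Math. Soc. **49**, 205 (1975); G. Atkinson, J. London Math. Soc. **13**, 486 (1976).

[14] Z. Ji and J. Xie, Forum Math. Pi **11**, e11 (2023); arXiv:2205.13258. Lemma 4 and Theorem 3 do not depend on this result.

[15] S. Newhouse, Ann. of Math. **129**, 215 (1989); J. Buzzi, Israel J. Math. **100**, 125 (1997).

[16] L. M. Abramov and V. A. Rokhlin, Vestnik Leningrad. Univ. **17**, 5 (1962); J. Bahnmüller and T. Bogenschütz, Arch. Math. **64**, 246 (1995).

[17] M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981); M. Benedicks and L.-S. Young, Ergodic Theory Dynam. Systems **12**, 13 (1992).
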